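\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\ind}{\operatorname{Index}}
\newcommand{\tG}{\widetilde{G}}

\begin{document}

\title{Index of Grassmann manifolds via frame bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Barali\'c, Blagojevi\'c, Karasev and Vu\v{c}i\'c that determine the Fadell--Husseini index of the Grassmann manifolds $G_n(\R^{2n})$ and $\tG_n(\R^{2n})$ with respect to the orthogonal complement.
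Subspaces are replaced by orthogonal matrices, so that the complement becomes $A\mapsto -A$.
The upper bound is then an instance of the Whitney product formula.
The lower bound is obtained by prescribing the first column of $A$ and using that all positive-degree Stiefel--Whitney classes of $\RP^{2n-1}$ vanish when $n$ is a power of two.
Neither the cohomology of wreath products nor the cohomology ring of a Grassmann manifold is needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Passing to the orthogonal complement is a free involution on the Grassmann manifold $G_n(\R^{2n})$ of $n$-dimensional linear subspaces of $\R^{2n}$.
Its cohomological index yields a Borsuk--Ulam theorem for pairs of orthogonal subspaces.
The purpose of this paper is to compute this index, and its oriented analogue, by a short geometric argument.

\medskip
Cohomological indices of involutions go back to Yang \cite{Yang} and to Conner and Floyd \cite{ConnerFloyd}; the ideal-valued version is due to Fadell and Husseini \cite{FadellHusseini}.
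The index of $G_n(\R^{2n})$ was studied in 2010 by Karasev \cite{Karasev}, who found the sharp lower bound, and the exact value when $n$ is a power of two or is not divisible by four.
The complete answer, including the oriented case, is due to Barali\'c, Blagojevi\'c, Karasev and Vu\v{c}i\'c \cite{BBKV}.
Both papers work in the cohomology of the classifying space of the wreath product $\OO(n)\wr\Z/2$.
They compute the Stiefel--Whitney classes of the wreath square of the universal bundle, relate the index to the ideal generated by these classes through a comparison of spectral sequences, and then decide which powers of the generator of $H^*(\B(\Z/2);\F_2)$ lie in that ideal.
Basu and Kundu \cite{BasuKundu} extended this method to flag manifolds and odd primes.
We are not aware of a proof by any other method.

\medskip
All cohomology groups have coefficients in $\F_2$, and $H^*(\B(\Z/2))=\F_2[t]$ with $\deg t=1$.
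For a manifold $X$ with a free involution we also write $t\in H^1(X/(\Z/2))$ for the characteristic class of the double cover $X\to X/(\Z/2)$.
The \emph{Fadell--Husseini index} of $X$ is the ideal
\[
\ind_{\Z/2}(X;\F_2):=\ker\big(\F_2[t]\longrightarrow H^*(X/(\Z/2))\big).
\]
It is monotone: a $\Z/2$-map $X\to Y$ gives $\ind_{\Z/2}(X;\F_2)\supseteq\ind_{\Z/2}(Y;\F_2)$.

\medskip
Let $\tG_n(\R^{2n})$ be the manifold of oriented $n$-dimensional subspaces, and let $\omega(V)$ be the complement $V^\perp$, oriented so that $V\oplus V^\perp$ has the standard orientation of $\R^{2n}$.
For even $n$ the map $\omega$ is a free involution.

For odd $n$ the formulation in \cite{BBKV} needs a convention, because $\omega^2$ reverses the orientation of every subspace.
Thus $\omega$ has order four, and so does $\omega^{-1}$, the only other continuous lift of $V\mapsto V^\perp$.
For every $n$ the cyclic group $\Gamma=\langle\omega\rangle$ acts freely and has a unique epimorphism onto $\Z/2$.
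We understand $\ind_{\Z/2}(\tG_n(\R^{2n});\F_2)$ to be the kernel of the induced composition
\begin{equation}
\label{eq:convention}
\F_2[t]\longrightarrow H^*(\B\Gamma)\longrightarrow H^*(\tG_n(\R^{2n})/\Gamma).
\end{equation}
For even $n$ this is the index defined above.
For odd $n\geq3$ some such reading is unavoidable: no free involution of $\tG_n(\R^{2n})$ has the stated index $\langle t^2\rangle$, as the first paragraph of the proof of Proposition~\ref{prop:w2} shows.

\medskip
We prove the two main theorems of \cite{BBKV}.

\begin{theorem}
\label{th:oriented}
Let $n=2^a(2b+1)$ with integers $a,b\geq0$. Then
\[
\ind_{\Z/2}(\tG_n(\R^{2n});\F_2)=
\begin{cases}
\langle t^3\rangle, & a=1,\\
\langle t^{2^{a+1}}\rangle, & a\neq1.
\end{cases}
\]
\end{theorem}

\begin{theorem}
\label{th:unoriented}
Let $n=2^a(2b+1)$ with integers $a,b\geq0$. Then
\[
\ind_{\Z/2}(G_n(\R^{2n});\F_2)=\langle t^{2^{a+1}}\rangle.
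\]
\end{theorem}

The result on orthogonal shadows from \cite{Karasev} and \cite{BBKV} follows as it does there.
Let $p_V$ denote the orthogonal projection onto $V$.

\begin{corollary}
Let $n=2^a(2b+1)$ and $k=2^{a+1}-1$, and let $\alpha_1,\dots,\alpha_k$ be real functions on the $n$-dimensional convex bodies in $\R^{2n}$, continuous in the Hausdorff metric.
For every full-dimensional convex body $C\subseteq\R^{2n}$ some $V\in G_n(\R^{2n})$ satisfies $\alpha_j(p_V(C))=\alpha_j(p_{V^\perp}(C))$ for all $j$.
\end{corollary}

\begin{proof}
Otherwise the normalized vector of differences is a $\Z/2$-map $G_n(\R^{2n})\to S^{k-1}$.
Then $t^k$ belongs to the index of $G_n(\R^{2n})$, contrary to Theorem~\ref{th:unoriented}.
\end{proof}

The main point in both theorems is the non-vanishing of $t^{2n-1}$ when $n$ is a power of two.
Our argument for $G_n(\R^{2n})$ runs as follows.
View this manifold as the set of symmetric matrices of trace zero in $\OO(2n)$.
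The matrices with first column $e_2$ form a copy of $G_{n-1}(\R^{2n-2})$, whose image in the quotient is Poincar\'e dual to $t^{2n-1}$.
This copy lies in a fiber of $\OO(2n)/\pm\to\RP^{2n-1}$, and by induction it is not homologous to zero in that fiber.
Finally, the homology of the fiber injects into that of $\OO(2n)/\pm$, because this space is the frame bundle of $\RP^{2n-1}$ and $w(\RP^{2n-1})=1$.
In the oriented case the same argument is applied to the symmetric matrices in $\SU(n)$.

\medskip
Several ingredients are known.
The first-column map and the diagonal map of Proposition~\ref{prop:maps} are taken from \cite{Karasev} and \cite{BBKV}, where the former serves to bound the index from above.
The matrix models are the classical Cartan embeddings; see \cite{Frankel} for Grassmann manifolds in $\OO(N)$ and \cite{HarveyLawson} for special Lagrangian subspaces.
The argument for Proposition~\ref{prop:upper} is the usual one for projective Stiefel manifolds \cite{GitlerHandel}.
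Proposition~\ref{prop:frames} and Corollary~\ref{cor:extend} are implicit in the computations of Borel \cite{Borel} and of Baum and Browder \cite{BaumBrowder}.
We prove everything we need from these sources.
The contribution of this paper is the slicing argument of Proposition~\ref{prop:slice} and its application in Sections~\ref{sec:oriented} and~\ref{sec:unoriented}.
We rely only on textbook material: basic properties of Stiefel--Whitney classes and the Gysin sequence \cite{MilnorStasheff}, Poincar\'e duality, and the low-degree exact sequence of a fibration.

\section{First bounds for the index}
\label{sec:first}

In this section we obtain all the upper bounds, together with the maps that reduce the lower bounds to powers of two.

\begin{proposition}
\label{prop:maps}
Let $n=dm$ with integers $d,m\geq1$.
There is a $\Z/2$-map $G_m(\R^{2m})\to G_n(\R^{2n})$.
If $m$ is even, there are also $\Z/2$-maps $\tG_m(\R^{2m})\to\tG_n(\R^{2n})\to G_n(\R^{2n})$.
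\end{proposition}

\begin{proof}
Send $V\subseteq\R^{2m}$ to $V^{\oplus d}\subseteq(\R^{2m})^{\oplus d}$.
For even $m$ this commutes with $\omega$, since permuting even-dimensional summands preserves orientation.
The last map forgets the orientation.
\end{proof}

To a subspace $V$ we attach the reflection $R_V:=p_V-p_{V^\perp}\in\OO(2n)$.
Note that $R_{V^\perp}=-R_V$.

\begin{proposition}
\label{prop:upper}
If $n=2^a(2b+1)$, then $t^{2^{a+1}}\in\ind_{\Z/2}(G_n(\R^{2n});\F_2)$.
\end{proposition}

\begin{proof}
Let $\lambda$ be the line bundle over $G_n(\R^{2n})/(\Z/2)$ associated with the double cover, so that $w_1(\lambda)=t$.
The total space of $\lambda^{\oplus2n}$ is the quotient of $G_n(\R^{2n})\times\R^{2n}$ by $(V,v)\sim(V^\perp,-v)$.
The map $(V,v)\mapsto R_Vv$ is well defined on this quotient and trivializes the bundle.
Hence
\[
1=(1+t)^{2n}=(1+t^{2^{a+1}})^{2b+1},
\]
and the component of degree $2^{a+1}$ reads $t^{2^{a+1}}=0$.
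\end{proof}

We identify $\R^{2n}$ with $\CC^n$ by means of the real basis $e_1,ie_1,\dots,e_n,ie_n$.
Let $w_2\in H^2(\tG_n(\R^{2n}))$ be the second Stiefel--Whitney class of the tautological bundle $\gamma$.
The next statement explains why the case $a=1$ is exceptional.

\begin{proposition}
\label{prop:w2}
Let $n\geq2$ be even.
\begin{enumerate}
\item[\rm(i)] If $n\equiv2\pmod4$, then $\ind_{\Z/2}(\tG_n(\R^{2n});\F_2)=\langle t^3\rangle$.
\item[\rm(ii)] If $n\equiv0\pmod4$, then $w_2$ is pulled back from $\tG_n(\R^{2n})/(\Z/2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ be a simply connected manifold with a free involution.
In the Serre spectral sequence of its Borel fibration the row $E_2^{*,1}$ is zero.
Therefore $t^2\neq0$ in $H^*(X/(\Z/2))$, and the transgression $\tau$ fits into an exact sequence
\begin{equation}
\label{eq:transgression}
H^2(X/(\Z/2))\longrightarrow H^2(X)^{\Z/2}\overset{\tau}{\longrightarrow}H^3(\B(\Z/2))\longrightarrow H^3(X/(\Z/2)),
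\end{equation}
natural in $X$.
The manifold $\tG_n(\R^{2n})=\SO(2n)/(\SO(n)\times\SO(n))$ is simply connected for all $n\geq2$, because $\pi_1(\SO(n))\to\pi_1(\SO(2n))$ is onto.

The class $w_2$ is invariant under $\omega$, since $w(\gamma)w(\gamma^\perp)=1$ and $w_1(\gamma)=0$.
To compute $\tau(w_2)$, consider $\CP^1$ with the involution $\ell\mapsto\ell^\perp$.
Its quotient is a surface, so \eqref{eq:transgression} gives $\tau(u)=t^3$ for the generator $u\in H^2(\CP^1)$.
With complex orientations,
\[
j\colon\CP^1\longrightarrow\tG_n(\R^{2n}),\qquad \ell\longmapsto\ell^{\oplus n/2}\subseteq(\CC^2)^{\oplus n/2},
\]
is a $\Z/2$-map, and $j^*w(\gamma)=(1+u)^{n/2}$.
Thus $\tau(w_2)=\tau(j^*w_2)=\tfrac n2\,t^3$.
Both claims now follow from the exactness of \eqref{eq:transgression} and from $t^2\neq0$.
\end{proof}

\section{Frame bundles and submanifolds of the orthogonal group}
\label{sec:frames}

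In this section we prove a criterion for the non-vanishing of $t^{N-1}$ on a submanifold of $\OO(N)$ that is invariant under $A\mapsto-A$.
Quotients by this involution are denoted by $M/\pm$, block diagonal matrices by $B\oplus A$, and $\OO(0)$ is a point.

\subsection{Extension of cohomology classes from a fiber}

\begin{proposition}
\label{prop:frames}
Let $\xi$ be a Euclidean vector bundle over a compact manifold, with $w(\xi)=1$.
Let $E$ be its bundle of orthonormal frames and $F$ a fiber of $E$.
Then the restriction $H^*(E)\to H^*(F)$ is onto.
\end{proposition}

\begin{proof}
Let $m$ be the rank of $\xi$, let $E_j$ be the bundle of orthonormal $j$-frames, and let $F_j$ be its fiber over the chosen point.
We show by induction on $j\leq m$ that $H^*(E_j)\to H^*(F_j)$ is onto.
This holds for $j=0$, as $F_0$ is a point.

For $j<m$, the space $E_{j+1}$ is the sphere bundle of the vector bundle $\eta$ over $E_j$ formed by the vectors orthogonal to the frame.
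This bundle has rank $r=m-j\geq1$ and is stably isomorphic to the pull-back of $\xi$, so $w_r(\eta)=0$.
The mod $2$ Gysin sequences of $\eta$ and $\eta|_{F_j}$ therefore give a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
0&\longrightarrow&H^q(E_j)&\longrightarrow&H^q(E_{j+1})&\longrightarrow&H^{q-r+1}(E_j)&\longrightarrow&0\\
&&\big\downarrow&&\big\downarrow&&\big\downarrow&&\\
0&\longrightarrow&H^q(F_j)&\longrightarrow&H^q(F_{j+1})&\longrightarrow&H^{q-r+1}(F_j)&\longrightarrow&0.
\end{array}
\]
The outer vertical maps are onto, hence so is the middle one.
\end{proof}

\begin{corollary}
\label{cor:extend}
Let $0\leq m<N$ and $B\in\OO(N-m)$.
The map $A\mapsto B\oplus A$ induces
\begin{enumerate}
\item[\rm(i)] a surjection $H^*(\OO(N))\to H^*(\OO(m))$, and
\item[\rm(ii)] a surjection $H^*(\OO(N)/\pm)\to H^*(\OO(m))$, provided $N$ is a power of two.
\end{enumerate}
\end{corollary}

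\begin{proof}
After a left translation we may assume that $B$ is the identity matrix.
Taking the first column exhibits $\OO(N)$ and $\OO(N)/\pm$ as the tangent frame bundles of $S^{N-1}$ and $\RP^{N-1}$, both with fiber $\OO(N-1)$.
Since $w(S^{N-1})=1$, Proposition~\ref{prop:frames} gives (i) for $m=N-1$, and by iteration for all $m$.
If $N$ is a power of two, then
\[
w(\RP^{N-1})=(1+t)^N=1+t^N=1.
\]
This gives (ii) for $m=N-1$, and composition with (i) gives the remaining cases.
\end{proof}

\subsection{Slices}

For a closed manifold $M$ and a cohomology class $x$ on $M$, or on a space containing $M$, let $x[M]\in\F_2$ be the value of $x$ on the fundamental class of $M$.
Let $f\colon M\to Z$ be a smooth map to a closed connected manifold, and let $\mu$ generate the top cohomology group of $Z$.
The preimage of a regular value $z$ is Poincar\'e dual to $f^*\mu$, that is,
\begin{equation}
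\label{eq:duality}
(x\cdot f^*\mu)[M]=x[f^{-1}(z)]\qquad\text{for all }x\in H^*(M).
\end{equation}

Now let $M\subseteq\OO(N)$ and $M'\subseteq\OO(m)$ be closed smooth submanifolds, where $N\geq2$ and $m<N$.
We call $M'$ a \textbf{slice} of $M$ if for some $B\in\OO(N-m)$ the set $B\oplus M'$ is the preimage of a regular value of the first-column map
\[
f\colon M\longrightarrow S^{N-1},\qquad f(A)=Ae_1.
\]
Classes on $M$ are restricted to $M'$ along $A\mapsto B\oplus A$.
We call a class $y\in H^*(M)$ \textbf{detected} if $(y\cdot x)[M]\neq0$ for some $x\in H^*(\OO(N))$.
For classes on $M'$ the same word refers to the group $\OO(m)$.

\begin{proposition}
\label{prop:slice}
Let $M'\subseteq\OO(m)$ be a slice of $M\subseteq\OO(N)$, and let $y\in H^*(M)$ be a class whose restriction $y'\in H^*(M')$ is detected.
\begin{enumerate}
\item[\rm(i)] The class $y$ is detected.
\item[\rm(ii)] If $N$ is a power of two, $M=-M$, and $y$ is pulled back from $M/\pm$, then $t^{N-1}\notin\ind_{\Z/2}(M;\F_2)$.
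\end{enumerate}
\end{proposition}

\begin{proof}
Choose $x'\in H^*(\OO(m))$ with $(y'\cdot x')[M']\neq0$, and let $z$ be the regular value with $f^{-1}(z)=B\oplus M'$.

(i) By Corollary~\ref{cor:extend}(i), the class $x'$ extends to a class $x\in H^*(\OO(N))$.
By \eqref{eq:duality},
\[
(y\cdot x\cdot f^*\mu)[M]=(y'\cdot x')[M']\neq0.
\]
The first-column map is defined on all of $\OO(N)$, so $x\cdot f^*\mu$ comes from $\OO(N)$.

(ii) The map $f$ is odd, so it induces a map $\bar f\colon M/\pm\to\RP^{N-1}$, which pulls the top class back to $t^{N-1}$.
The point $\pm z$ is a regular value of $\bar f$, and $A\mapsto\pm(B\oplus A)$ is a diffeomorphism from $M'$ onto its preimage.
By Corollary~\ref{cor:extend}(ii), the class $x'$ extends to a class $\bar x\in H^*(\OO(N)/\pm)$.
If $\bar y\in H^*(M/\pm)$ pulls back to $y$, then \eqref{eq:duality} for $\bar f$ gives
\[
(\bar y\cdot\bar x\cdot t^{N-1})[M/\pm]=(y'\cdot x')[M']\neq0.\qedhere
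\]
\end{proof}

\section{The lower bound for the oriented Grassmann manifold}
\label{sec:oriented}

In this section we apply Proposition~\ref{prop:slice} to
\[
L_k:=\{A\in\SU(k):A^\top=A\}\subseteq\OO(2k).
\]
Here $A^\top$ is the transpose of the complex matrix $A$, and $e_1,\dots,e_k$ is the standard basis of $\CC^k$.

\subsection{Symmetric unitary matrices as oriented subspaces}

Every $A\in L_k$ has the form $gg^\top$ with $g\in\SU(k)$.
Indeed, $A\bar A=I$ shows that the real and imaginary parts of $A$ are commuting real symmetric matrices.
Hence $A=QD^2Q^\top$ with $Q\in\SO(k)$ and $D$ diagonal and unitary.
Changing the sign of one entry of $D$ if necessary, we have $\det D=1$, and we take $g=QD$.

Thus $L_k$ is the orbit of $I$ under the action $A\mapsto gAg^\top$ of $\SU(k)$.
The stabilizer of $I$ is $\SO(k)$, so $L_k$ is a closed submanifold diffeomorphic to $\SU(k)/\SO(k)$.
We obtain a map
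\[
\varphi_k\colon L_k\longrightarrow\tG_k(\R^{2k}),\qquad gg^\top\longmapsto g\R^k,
\]
where $g\R^k$ is oriented by the columns of $g$.

If $k$ is divisible by four, then $\varphi_k$ is a $\Z/2$-map.
In this case $ig\in\SU(k)$ and $-gg^\top=(ig)(ig)^\top$, the subspace $ig\R^k$ is orthogonal to $g\R^k$, and the basis $ge_1,\dots,ge_k,ige_1,\dots,ige_k$ has sign $(-1)^{k(k-1)/2}=1$.

\subsection{Slices of $L_k$}

The smallest case we need is the two-dimensional sphere
\[
L_2=\left\{\begin{pmatrix}z&ir\\ ir&\bar z\end{pmatrix}: z\in\CC,\ r\in\R,\ |z|^2+r^2=1\right\}.
\]

\begin{proposition}
\label{prop:sliceL}
For $k\geq4$ the manifold $L_{k-2}$ is a slice of $L_k$.
\end{proposition}

\begin{proof}
Let $B=\left(\begin{smallmatrix}0&i\\ i&0\end{smallmatrix}\right)\in L_2$.
A symmetric unitary matrix with first column $ie_2$ has second column $ie_1$.
Hence $f^{-1}(ie_2)=B\oplus L_{k-2}$.

Let $A=B\oplus A'$ be a point of this preimage.
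If $g\in\SU(k)$ fixes $e_1$, then $f(gAg^\top)=g(ie_2)$.
These $g$ act transitively on the unit sphere of $\CC e_2\oplus\dots\oplus\CC e_k$, so the image of $df_A$ contains the tangent space of that sphere at $ie_2$.
Moving the block $B$ inside $L_2$ supplies the remaining directions $\CC e_1$.
Thus $ie_2$ is a regular value.
\end{proof}

\begin{corollary}
\label{cor:oriented}
If $n\geq4$ is a power of two, then $t^{2n-1}\notin\ind_{\Z/2}(\tG_n(\R^{2n});\F_2)$.
\end{corollary}

\begin{proof}
Put $y_k:=w_2(\varphi_k^*\gamma)\in H^2(L_k)$.
The circle bundle of $\varphi_2^*\gamma$ is the Hopf bundle $\SU(2)\to\SU(2)/\SO(2)$, so $y_2[L_2]\neq0$ and $y_2$ is detected.
Since $\varphi_k(B\oplus A')=\varphi_2(B)\oplus\varphi_{k-2}(A')$ with a constant first summand, $y_k$ restricts to $y_{k-2}$.
By Propositions~\ref{prop:sliceL} and~\ref{prop:slice}(i), the class $y_k$ is detected for every even $k\geq2$.

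Because $\varphi_n$ is a $\Z/2$-map, Proposition~\ref{prop:w2}(ii) shows that $y_n$ is pulled back from $L_n/\pm$.
Proposition~\ref{prop:slice}(ii) with $N=2n$ gives $t^{2n-1}\notin\ind_{\Z/2}(L_n;\F_2)$.
The claim follows by monotonicity along $\varphi_n$.
\end{proof}

\section{The lower bound for the Grassmann manifold}
\label{sec:unoriented}

In this section, which is independent of the previous one, we apply Proposition~\ref{prop:slice} with $y=1$ to
\[
M_k:=\{A\in\OO(2k):A^\top=A,\ \operatorname{tr}A=0\}.
\]
The map $V\mapsto R_V$ identifies $G_k(\R^{2k})$ with the closed submanifold $M_k$, and the orthogonal complement with $A\mapsto-A$.
Now $e_1,\dots,e_{2k}$ denotes the standard basis of $\R^{2k}$.

\begin{proposition}
\label{prop:sliceM}
For $k\geq1$ the manifold $M_{k-1}$ is a slice of $M_k$.
\end{proposition}

\begin{proof}
Let $B_\theta=\left(\begin{smallmatrix}\sin\theta&\cos\theta\\ \cos\theta&-\sin\theta\end{smallmatrix}\right)\in M_1$.
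If $A\in M_k$ and $Ae_1=e_2$, then $Ae_2=e_1$ because $A^2=I$.
Hence $f^{-1}(e_2)=B_0\oplus M_{k-1}$.

Let $A=B_0\oplus A'$ be a point of this preimage.
If $g\in\OO(2k)$ fixes $e_1$, then $f(gAg^\top)=ge_2$, so the image of $df_A$ contains $e_3,\dots,e_{2k}$.
The curve $B_\theta\oplus A'$ supplies the remaining direction $e_1$.
Thus $e_2$ is a regular value.
\end{proof}

\begin{corollary}
\label{cor:unoriented}
If $n\geq1$ is a power of two, then $t^{2n-1}\notin\ind_{\Z/2}(G_n(\R^{2n});\F_2)$.
\end{corollary}

\begin{proof}
The class $1$ is detected on the point $M_0$.
By Propositions~\ref{prop:sliceM} and~\ref{prop:slice}(i) it is detected on every $M_k$.
Apply Proposition~\ref{prop:slice}(ii) with $y=1$ to the slice $M_{n-1}$ of $M_n$.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

It remains to combine the bounds.
Let $n=2^a(2b+1)$ and $m=2^a$.

\begin{proof}[Proof of Theorem~\ref{th:oriented}]
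Let $a=0$.
The kernel of $\Gamma\to\Z/2$ is generated by the reversal of orientation.
So in \eqref{eq:convention} the quotient is $G_n(\R^{2n})/(\Z/2)$, and $t$ is the class of its double cover $G_n(\R^{2n})$.
This cover is connected, so $t\neq0$, while $t^2=0$ by Proposition~\ref{prop:upper}.

The case $a=1$ is Proposition~\ref{prop:w2}(i).

Let $a\geq2$.
Proposition~\ref{prop:maps} gives
\[
\ind_{\Z/2}(\tG_m(\R^{2m});\F_2)\supseteq\ind_{\Z/2}(\tG_n(\R^{2n});\F_2)\supseteq\ind_{\Z/2}(G_n(\R^{2n});\F_2).
\]
The ideal on the left does not contain $t^{2m-1}$ by Corollary~\ref{cor:oriented}, and the ideal on the right contains $t^{2m}$ by Proposition~\ref{prop:upper}.
Hence the middle ideal is $\langle t^{2m}\rangle=\langle t^{2^{a+1}}\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unoriented}]
The index of $G_n(\R^{2n})$ contains $t^{2m}$ by Proposition~\ref{prop:upper}.
By Proposition~\ref{prop:maps} it is contained in the index of $G_m(\R^{2m})$, which does not contain $t^{2m-1}$ by Corollary~\ref{cor:unoriented}.
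Hence it equals $\langle t^{2m}\rangle=\langle t^{2^{a+1}}\rangle$.
\end{proof}

\end{document}
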